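\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem*{repeatone}{Theorem 1}
\newtheorem*{repeattwo}{Theorem 2}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{Covering 3-Connected Graphs by the Leaves of Few Spanning Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every 3-connected cubic graph on $n$ vertices is known to have a spanning tree with more than $n/3$ leaves. We show that the fraction $1/3$ can be guaranteed to each vertex separately: such a graph has three spanning trees such that every vertex is a leaf of one of them. More generally, $\Delta$ trees suffice for every 3-connected graph of maximum degree $\Delta$. Neither the number three nor the connectivity assumption can be lowered.

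From the same construction we derive that $O(\sqrt{\Delta})$ trees suffice, which is the optimal order. This gives tight bounds for spanning trees with many leaves under arbitrary vertex weights. In particular, the worst-case robust connectivity of 3-connected graphs is exactly $1/3$ in the cubic case and $\Theta(1/\sqrt\Delta)$ in general.
\end{abstract}

\section{Introduction}

This paper is about the question which vertices of a graph can be made leaves of a spanning tree at the same time. We prove that a few spanning trees suffice to give every vertex its turn as a leaf, and we determine how their number grows with the vertex degrees.

We begin with the known results on the number of leaves. Throughout, $G$ denotes a simple connected graph on $n$ vertices, and $d(v)$ or $d_G(v)$ is the degree of $v$. Minimum degree~3 guarantees a spanning tree with $n/4+2$ leaves~\cite{KW}, and rings of diamonds $K_4-e$ show that this is tight. Griggs, Kleitman and Shastri~\cite{GKS} obtained $(n+4)/3$ leaves for cubic graphs without diamonds, and for 3-connected cubic graphs. Bonsma and Zickfeld~\cite{BZ} extended this bound to all graphs of minimum degree at least~3 that avoid two kinds of subgraphs, called 2-necklaces and 2-blossoms. Their proof builds on the long case analysis of~\cite{GKS}.

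These theorems count leaves, but give no control over where the leaves lie. Suppose that only the vertices of a given set $R$ matter, or that the vertices carry weights. Bradshaw, Masa\v{r}\'{\i}k and Stacho~\cite{BMS} met this problem in list coloring. Writing $L(T)$ for the set of leaves of $T$, they defined the \emph{robust connectivity}
\[
\kappa_\rho(G)=\min_{\emptyset\neq R\subseteq V(G)}\ \max_T\ \frac{|R\cap L(T)|}{|R|},
\]
where $T$ ranges over the spanning trees of $G$. They proved that $\kappa_\rho(G)\geq\varepsilon(\Delta)>0$ for 3-connected graphs of maximum degree $\Delta$, and that neither assumption can be dropped. Bradshaw, Masa\v{r}\'{\i}k, Novotn\'a and Stacho~\cite{BMNS} found the order of magnitude of $\kappa_\rho$ in terms of the genus.

We prove a stronger kind of statement, in which the trees are chosen before the set $R$. Say that some spanning trees \emph{cover} a set of vertices if each of these vertices is a leaf of at least one of the trees. Covering $V(G)$ by $q$ trees amounts to finding $q$ connected dominating sets with no common vertex. Our main result is the following.

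\begin{theorem}\label{thm:main}
Every 3-connected graph of maximum degree $\Delta$ has $\Delta$ spanning trees such that every vertex is a leaf of one of them, and every edge is missing from one of them.
\end{theorem}

So three trees cover every 3-connected cubic graph, and two trees do not suffice in general. For large degrees far fewer than $\Delta$ trees are needed. The bound can even be made to depend only on the degree of the vertex that is to be covered.

\begin{theorem}\label{thm:sqrt}
Every 3-connected graph has spanning trees $T_1,T_2,\ldots$ such that every vertex $v$ is a leaf of some $T_i$ with $i\leq 100\sqrt{d(v)}$, and every vertex of degree~3 is a leaf of $T_1$, $T_2$ or $T_3$.
\end{theorem}

For every $\Delta\geq3$ there is a 3-connected graph of maximum degree at most $\Delta$ that needs more than $\sqrt{\Delta/2}$ trees. Choosing the best of the covering trees, and using the examples of Section~\ref{sec:obs}, we obtain the following answer to the weighted problem.

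\begin{corollary}\label{cor:weights}
Let $G$ be a 3-connected graph of maximum degree at most $\Delta$ with non-negative vertex weights. Then the leaves of some spanning tree carry at least a fraction
\[
\max\left\{\frac1\Delta,\ \frac{1}{100\sqrt\Delta}\right\}
\]
of the total weight. The infimum of $\kappa_\rho$ over these graphs is $1/3$ for $\Delta=3$, and is $\Theta(1/\sqrt\Delta)$ in general.
\end{corollary}

With unit weights this gives a new proof, without a long case analysis, that 3-connected cubic graphs have spanning trees with $n/3$ leaves. We do not improve the unweighted bounds of~\cite{GKS,BZ}, which have an additive term and allow small cuts. In the presence of such cuts the weighted statement is false.

The closest earlier covering result is Jaeger's lemma~\cite{Jae} that every 3-edge-connected graph has three spanning trees with no common edge. For cubic graphs Theorem~\ref{thm:main} adds the condition on the vertices to this. Our proofs rest on a recursive construction of 3-connected graphs in which all growth takes place at one vertex. It is related to the construction of Barnette and Gr\"unbaum~\cite{BG}, and to the non-separating ear decompositions that yield three independent spanning trees~\cite{CM,Sch}. The idea of carrying two precolored vertices through an induction is familiar from Thomassen~\cite{Tho}.

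Section~\ref{sec:obs} presents the examples, Section~\ref{sec:main} proves Theorem~\ref{thm:main}, and Section~\ref{sec:sqrt} proves Theorem~\ref{thm:sqrt}. Open problems are discussed in Section~\ref{sec:concl}.

\section{Obstructions for Covering by Few Trees}\label{sec:obs}

The three families in this section are known, see~\cite{KW,GKS,BMS}. Deleting leaves from a spanning tree leaves it connected. Hence no set of leaves is a vertex cut of $G$.

\subsection{Rings of Diamonds}

Call the two vertices of degree~2 of a diamond its \emph{tips}. Arrange at least two disjoint diamonds in a cycle, and join a tip of each to a tip of the next so that a cubic graph results. This \emph{ring of diamonds} is 2-connected.

\begin{proposition}\label{prop:ring}
At least $n/4$ trees are needed to cover a ring of diamonds.
\end{proposition}
\begin{proof}
Two non-adjacent tips form a vertex cut, and the edges between tips form a matching. So at most two of the $n/2$ tips are leaves of any spanning tree.
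\end{proof}

\subsection{Tightness of the Bounds}

\begin{proposition}\label{prop:triangles}
There are infinitely many 3-connected cubic graphs in which every spanning tree has at most $n/3+2$ leaves.
\end{proposition}
\begin{proof}
Replace every vertex of a 3-connected cubic graph by a triangle. The result is again cubic and 3-connected. A spanning tree has at most one vertex of degree~3 in each of these triangles, since otherwise it would contain the triangle. Its number of leaves exceeds its number of vertices of degree~3 by two.
\end{proof}

For $n>12$ these graphs cannot be covered by two trees. They also show that the fraction $1/3$ in Corollary~\ref{cor:weights} cannot be increased.

\begin{proposition}\label{prop:levi}
For every $\Delta\geq3$ there is a 3-connected graph of maximum degree at most $\Delta$ with a set $R$ of more than $\sqrt{2\Delta}$ vertices, such that no spanning tree has three leaves in $R$.
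\end{proposition}
\begin{proof}
Let $m\geq4$ be largest with $\binom{m-1}{2}\leq\Delta$. Then $\binom m2>\Delta$, so $m>\sqrt{2\Delta}$. Take a set $R$ of $m$ vertices, and for each triple in $R$ add a vertex adjacent to exactly this triple. This graph is 3-connected~\cite{BMS}, its maximum degree is $\binom{m-1}{2}$, and every triple in $R$ is a vertex cut.
\end{proof}

These graphs need more than $\sqrt{\Delta/2}$ trees, and have $\kappa_\rho<\sqrt{2/\Delta}$.

\section{Proof of the Main Theorem}\label{sec:main}

The proof works with a class of graphs that we call frames. A frame has two ends and a head, and is 3-connected except near these three vertices. In Section~\ref{sec:frames} we show that every frame is built from triangles by three operations. In Section~\ref{sec:removable} we examine how a set of prospective leaves survives these operations. In Section~\ref{sec:coloring} we follow the construction and assign a color, that is a tree, to every vertex and edge. The ends are precolored, whereas the color of the head is left open, and each further edge at the head rules out at most one color for it. Section~\ref{sec:wrap} puts the pieces together.

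\subsection{Frames and Their Construction}\label{sec:frames}

The \emph{neighbors} of a vertex set $C$ are the vertices outside $C$ that are adjacent to a vertex of $C$. A \emph{marked graph} $(H,s,t,u)$ is a graph with three distinct vertices, the \emph{ends} $s,t$ and the \emph{head} $u$. The order of the two ends is irrelevant.

\begin{definition}[Frame]
A marked graph $(H,s,t,u)$ is a \emph{frame} if $H$ is simple and 2-connected, and every non-empty set $C\subseteq V(H)\setminus\{s,t,u\}$ has at least three neighbors.
\end{definition}

A 3-connected graph is a frame for every choice of $s,t,u$.

\begin{definition}[Constructible]
A marked triangle is \emph{constructible}. So is every marked graph $(H,s,t,u)$ obtained from vertex-disjoint constructible graphs by one of the following operations.
\begin{description}
\item[Join.] Take $(A,s,p,x)$ and $(B,p',t,y)$. Either add the edge $pp'$ or identify $p$ with $p'$. Add a new vertex $u$ and the edges $ux$ and $uy$. We also allow $A$ to be a single vertex $s=p=x$, in which case the edge $pp'$ must be added.
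\end{description}
The other two operations start from $(H',s,t,y)$. They either \emph{keep the head}, so that $u=y$, or add a \emph{new head} $u$ together with the edge $uy$. Then they continue as follows.
\begin{description}
\item[Edge addition.] Add an edge $ux$, where $x\in V(H')\setminus\{y\}$.
\item[Insertion.] Choose an edge $ab$ of $H'$ that is not incident with $u$, with its vertices named so that $a\neq y$. Take $(F,a',b',x)$. Either add the edge $aa'$ or identify $a'$ with $a$, and either add the edge $bb'$ or identify $b'$ with $b$. We also allow $F$ to be a single vertex $a'=b'=x$, in which case both edges must be added. Add the edge $ux$. The edge $ab$ may be kept or deleted.
\end{description}
\end{definition}

The operations could create parallel edges, which is harmless. In an insertion, $a'$ and $aa'$ are called \emph{connectors} if the edge $aa'$ is added, and likewise $b'$ and $bb'$. The simplest insertion subdivides $ab$ by $x$ and joins $x$ to $u$.

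We will use two observations. First, let $K$ be a connected graph with distinct vertices $a,b$, in which every non-empty subset of $V(K)\setminus\{a,b\}$ has at least two neighbors. If $K$ has several blocks, then each end block contains $a$ or $b$ as a non-cut vertex. So $K$ is a \emph{chain} from $a$ to $b$: its blocks can be listed as $B_1,\ldots,B_m$, with distinct vertices $a=c_0,c_1,\ldots,c_m=b$ such that $c_{j-1},c_j\in V(B_j)$ and $c_1,\ldots,c_{m-1}$ are the cut vertices. A block is \emph{large} if it is not a single edge, and the \emph{interior} of $B_j$ is $V(B_j)\setminus\{c_{j-1},c_j\}$. The interior of a large block has exactly two neighbors, and so has a cut vertex between two single edges.

Second, suppose that a set $C$ in a 2-connected graph has exactly two neighbors $a,b$. \emph{Replacing $C$ by an edge} means deleting $C$ and adding $ab$ if it is absent. If at least three vertices remain, the result is 2-connected. Indeed, a cut vertex would cut off a component containing neither $a$ nor $b$, and would do so in the original graph as well.

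\begin{lemma}[Construction Lemma]\label{lem:construct}
Every frame is constructible.
\end{lemma}
\begin{proof}
We use induction on the number of edges. Let $(H,s,t,u)$ be a frame, let $K=H-u$, and let $N$ be the set of neighbors of $u$. The graph $K$ is connected, and every non-empty $C\subseteq V(K)\setminus\{s,t\}$ has at least two neighbors in $K$. Call $C$ \emph{thin} if it has exactly two. Since $H$ is a frame, every thin set meets $N$.

So $K$ is a chain $B_1,\ldots,B_m$ from $s$ to $t$. We select a set $N_0\subseteq N$. If $K$ is one large block, let $N_0=\{y\}$ for a vertex $y\in N$ in its interior. Otherwise let $N_0=\{y_1,y_2\}$. Here $y_1$ is a vertex of $N$ in the interior of $B_1$ if $B_1$ is large. If $B_1$ is an edge then $y_1=s$, which lies in $N$ because $d_H(s)\geq 2$. The vertex $y_2$ is defined in the same way from $B_m$ and $t$. Observe that $K$ together with the path $y_1uy_2$ is 2-connected.

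Suppose first that $N=N_0$. As $|N|\geq2$, we have $N=\{y_1,y_2\}$. Since every thin set meets $N$, only $B_1$ and $B_m$ can be large, and no two consecutive blocks are edges. So $K$ is a single edge, or a large block and an edge, or two large blocks that share a vertex or are joined by an edge. In the first case $H$ is a triangle. In the other cases each large block is a frame with head $y_1$ or $y_2$, because no other vertex of its interior has a neighbor outside the block. Hence $H$ arises by a join.

Now let $x\in N\setminus N_0$, and put $N'=N\setminus\{x\}$. If no thin set $C$ satisfies $C\cap N=\{x\}$, let $K'=K$. Otherwise choose a maximal such set $C$, call its neighbors $a,b$, and obtain $K'$ from $K$ by replacing $C$ by an edge.

\medskip\noindent\textbf{Claim 1.} Every non-empty $C'\subseteq V(K')\setminus\{s,t\}$ has at least two neighbors in $K'$, and at least three if $C'\cap N'=\emptyset$.

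\smallskip\noindent
This is immediate if no set $C$ was chosen. Otherwise let $C''=C'\cup C$ if $C'$ contains $a$ or $b$, and $C''=C'$ if it does not. The neighbors of $C'$ in $K'$ are the neighbors of $C''$ in $K$, so there are at least two. If there are exactly two and $C'\cap N'=\emptyset$, then $C''$ is a thin set which either misses $N$ or contradicts the maximality of $C$.\hfill$\triangle$

\medskip\noindent\textbf{Claim 2.} If $C$ was chosen, let $M$ be the graph $K[C\cup\{a,b\}]$ without the edge $ab$. Then $M$ is the path $axb$, or a chain from $a$ to $b$ consisting of a frame $(F,a',b',x)$ and at most one further edge at each end.

\smallskip\noindent
Every component of $K[C]$ is thin and so contains $x$. Thus $M$ is connected, and is a chain from $a$ to $b$. The interiors of its large blocks and its cut vertices between two single edges are pairwise disjoint thin subsets of $C$. Each contains $x$, and $M$ is not a single edge, so there is exactly one such set. If it is a cut vertex, then $M=axb$. Otherwise $M$ has one large block $F$, with $x$ in its interior, and at most one edge on either side. A non-empty subset of the interior of $F$ that avoids $x$ is not thin, so $F$ is a frame.\hfill$\triangle$

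\medskip
Suppose that $|N'|\geq2$, and let $H'$ be $K'$ together with $u$ and the edges from $u$ to $N'$. By the choice of $N_0$ the graph $H-ux$ is 2-connected, and hence so is $H'$. By Claim~1, $(H',s,t,u)$ is a frame. If instead $|N'|=1$, then $K$ is one large block and $N'=\{y\}$. Now $H'=K'$ contains $s,t,y$ and is 2-connected, and $(H',s,t,y)$ is a frame by Claim~1.

In either case $H$ arises from $H'$ by an edge addition if no set $C$ was chosen, and otherwise, by Claim~2, by an insertion. The head is kept in the first case and is new in the second. All frames used have fewer edges than $H$.
\end{proof}

\subsection{Removable Sets}\label{sec:removable}

An \emph{element} of a graph is a vertex or an edge.

\begin{definition}[Removable]
A set $D$ is \emph{removable} in $H$ if the graph $H-D$, obtained by deleting all elements that lie in $D$, is non-empty and connected, and every vertex of $H$ in $D$ is joined to $H-D$ by an edge outside $D$. Members of $D$ that are not elements of $H$ are ignored.
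\end{definition}

If $D$ is removable, a spanning tree of $H-D$ extends to a spanning tree of $H$ that uses no edge of $D$ and has all vertices of $D$ as leaves. The following properties are immediate.
\begin{description}
\item[(P1)] A removable set $D$ stays removable when edges are added. It also stays removable when a new vertex, in $D$ or not, is joined by an edge outside $D$ to a vertex outside $D$.
\item[(P2)] If $D$ is removable in two graphs that share a vertex outside $D$, it is removable in their union. The same holds if the two graphs are joined by an edge of which neither the edge itself nor its vertices lie in $D$.
\item[(P3)] Subsets of removable sets are removable. If a removable set contains both vertices of an edge, it stays removable when this edge is added to it.
\end{description}

\begin{lemma}[Insertion Lemma]\label{lem:insert}
Let $H$ arise by an insertion. Let $H^-=H-ux$ if the head is kept, and $H^-=H-u$ if it is new. Let $D$ be removable in $H'$, and also in $F$ unless $F$ is a single vertex.
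\begin{enumerate}
\item[(a)] If $D$ contains no connector and at most one of $a,b$, then $D$ is removable in $H^-$.
\item[(b)] If $D\cup\{ab\}$ is removable in $H'$, and one of $a,b$ lies outside $D$ and is identified with an end of $F$, then $D$ is removable in $H^-$.
\item[(c)] Suppose that $D\cup\{ab\}$ is removable in $H'$, and that $D$ contains none of $u$, $y$, $ux$ and, if the head is new, $uy$. If $x\notin D$ or $F$ is a single vertex, then $D$ is removable in $H$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $M$ consist of $F$, $a$, $b$ and the connectors. If $F$ is a single vertex, this vertex is a connector and lies outside $D$. So $D$ is removable in $F$ in every case, and in $M$ by (P1). By (P2) it is removable in $H'\cup M$. The edge $ab$ of $H'$ is not needed for this. Indeed, if $a,b\notin D$ they are connected in $M-D$, and if one of them is in $D$ it is attached to $M-D$ within $M$.

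(b) Apply (P2) to $H'-ab$ and $F$, and add the remaining edges.

(c) The set $D$ is removable in $H'-ab$. If $u$ is new, attach it through $uy$ by (P1). Then attach $F$ through $ux$, by (P1) if $F$ is a single vertex and by (P2) otherwise.
\end{proof}

\subsection{Coloring along the Construction}\label{sec:coloring}

A coloring $c$ of the elements of a graph with colors $1,\ldots,q$ is \emph{good} if every color class $D_i$ is removable. If all elements except the head are colored, a color is \emph{free} if giving it to the head results in a good coloring.

When a constructible graph is used in an operation, its head \emph{retires}, unless it is kept. The degree of this head just before the operation is its \emph{retiring degree}.

\begin{lemma}[Coloring Lemma]\label{lem:color}
Let $q\geq3$, and let $(H,s,t,u)$ have a construction in which all retiring degrees are at most $q-1$. Then every coloring of $s$ and $t$ extends to all elements other than $u$ in such a way that at least $q+1-d_H(u)$ colors are free.
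\end{lemma}
\begin{proof}
We use induction along the construction. Let $H$ be a triangle. If $c(s)=c(t)=1$, give $st,su,tu$ the colors $1,2,3$. Then every color except $1$ is free. If $c(s)=1$ and $c(t)=2$, give $st,su,tu$ the colors $3,1,2$. Then every color except $3$ is free. Up to renaming the colors these are the only cases.

Now consider the last operation. By induction, a graph whose head retires in this operation can be colored with two free colors. This has the following consequence.
\begin{quote}
$(*)$ For any colors on its ends and any color $\beta$, the graph has a good coloring in which the head does not have color $\beta$. If both ends have the same color $\alpha\neq\beta$, the head can avoid both $\alpha$ and $\beta$.
\end{quote}
For the second statement, let the head avoid $\alpha$. If it receives $\beta$, exchange $\beta$ with a third color throughout this graph.

\medskip\noindent\textbf{Case 1.} The operation is a join.

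\smallskip\noindent
Give the color $\alpha=c(s)$ to $p$, to $p'$, and to the edge $pp'$ if it is added. Color $B$ so that $c(y)\neq\alpha$. Unless $A$ is a single vertex, color it by $(*)$ so that $c(x)\notin\{\alpha,c(y)\}$. In every case $c(x)\neq c(y)$. Give $uy$ the color $c(y)$, and give $ux$ a color other than $\alpha$ and $c(y)$.

Let $u$ have any color other than $\alpha$. For $i\neq\alpha$, the class $D_i$ is removable in $H-u$ by (P1) or (P2). We attach $u$ by (P1), through $uy$ if $i\neq c(y)$ and through $ux$ if $i=c(y)$. For $D_\alpha$ we start from $B$, attach $u$ through $uy$, and then attach $A$ through $ux$. Hence $q-1$ colors are free, as required.

\medskip\noindent\textbf{Case 2.} The operation is an edge addition.

\smallskip\noindent
Color $H'$, except for $y$, by induction. If the head is kept, give $ux$ any color. By (P1) all free colors stay free. If the head is new, give $y$ a free color other than $c(x)$, and put $c(uy)=c(y)$ and $c(ux)=c(x)$. By (P1) all $q$ colors are free.

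\medskip\noindent\textbf{Case 3.} The operation is an insertion.

\smallskip\noindent
Color $H'$, except for $y$, by induction, and let $\Phi$ be the set of free colors. Recall that $a\neq y$. We recolor the edge $ab$ with $c(a)$ in two situations: if $b\neq y$ and $c(b)=c(a)$, and if $b=y$ and $c(a)\in\Phi$. By (P3), all colors of $\Phi$ stay free. In the second situation this is because the class of $c(a)$ is removable together with $y$, and hence together with $y$ and $ab$.

Let $\alpha$ be the resulting color of $ab$. Whichever color of $\Phi\setminus\{\alpha\}$ is given to $y$, no class other than $D_\alpha$ contains both $a$ and $b$. Give all connectors the color $\alpha$.

Suppose that the head is kept. Then $y=u\notin\{a,b\}$, so the ends of $F$ are colored. Unless $F$ is a single vertex, color it so that $c(x)\neq\alpha$. Give $ux$ a color other than $\alpha$. If $u$ receives a color in $\Phi\setminus\{\alpha\}$, then $D_\alpha$ is removable by Lemma~\ref{lem:insert}(c), and the other classes are removable by Lemma~\ref{lem:insert}(a). So at most one free color is lost, while the degree of $u$ has grown by one.

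Suppose that the head is new. Give $y$ a color in $\Phi\setminus\{\alpha\}$. Now the ends of $F$ are colored. Unless $F$ is a single vertex, color it by $(*)$ so that $c(x)\neq c(y)$, and so that also $c(x)\neq\alpha$ if both its ends have color $\alpha$. If $F$ is a single vertex, then $c(x)=\alpha\neq c(y)$. Give $uy$ the color $c(y)$, and give $ux$ a color other than $\alpha$ and $c(y)$.

Let $u$ have any color other than $\alpha$. For $i\neq\alpha$, the class $D_i$ is removable in $H-u$ by Lemma~\ref{lem:insert}(a), and $u$ is attached as in Case~1. If both ends of $F$ have color $\alpha$, then $D_\alpha$ is removable by Lemma~\ref{lem:insert}(c). Otherwise an end of $F$ with another color is identified with $a$ or $b$. Then Lemma~\ref{lem:insert}(b) applies to $D_\alpha$, and we attach $u$ through $uy$. Hence $q-1$ colors are free.
\end{proof}

\subsection{The Proof of the Main Result}\label{sec:wrap}

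\begin{repeatone}
Every 3-connected graph of maximum degree $\Delta$ has $\Delta$ spanning trees such that every vertex is a leaf of one of them, and every edge is missing from one of them.
\end{repeatone}
\begin{proof}
We prove this for every frame $(G,s,t,u)$ of maximum degree at most $\Delta$, where $\Delta\geq3$. Take a construction given by Lemma~\ref{lem:construct}. No operation lowers the degree of a vertex, and the degree of a head grows when it retires. So all retiring degrees are at most $\Delta-1$. Lemma~\ref{lem:color} with $q=\Delta$ leaves at least $\Delta+1-d_G(u)\geq1$ free colors for $u$. Hence $G$ has a good coloring, and its $\Delta$ classes yield the trees.
\end{proof}

In a ring of diamonds it is the tips that cannot be covered by few trees. Among vertices of degree at least~3, membership in a 2-vertex cut is in fact the only difficulty.

\begin{corollary}\label{cor:two}
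Let $G$ be 2-connected with maximum degree at most $\Delta$, where $\Delta\geq3$. Then $\Delta$ spanning trees cover the set $R$ of all vertices of degree at least~3 that lie in no 2-vertex cut.
\end{corollary}
\begin{proof}
We show by induction on $n$ that $R$ is a union of $\Delta$ removable sets. If $G$ has no 2-vertex cut, it is a triangle or Theorem~\ref{thm:main} applies. Otherwise choose a minimal non-empty set $C$ with exactly two neighbors $a,b$ and $C\cup\{a,b\}\neq V(G)$. Then $a,b\notin R$. Let $M$ be $G[C\cup\{a,b\}]$ without the edge $ab$. By minimality, either $C$ is a single vertex of degree~2, or $M$ is a frame with ends $a,b$ and any head in $C$. So by the previous proof, $R\cap C$ is a union of $\Delta$ sets that are removable in $M$.

Obtain $G'$ by replacing $C$ by an edge. Every 2-vertex cut of $G'$ is one of $G$, so by induction $R\setminus C$ is a union of $\Delta$ sets that are removable in $G'$. The union of one set of each kind is removable in $G$, since an $a$--$b$ path in $M$ can take the place of the edge $ab$.
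\end{proof}

\section{Fewer Trees for Vertices of High Degree}\label{sec:sqrt}

In this section we prove Theorem~\ref{thm:sqrt}. The Coloring Lemma depends only on the degrees of the heads, and we first show that three trees cover all other vertices. For the heads we then replace removability, which is a global condition, by a sparse family of forbidden pairs and triples.

Let $G$ be 3-connected. By Theorem~\ref{thm:main} we may assume that $G$ is not cubic. Regard $G$ as a frame whose head has degree at least~4, and fix a construction. We view the vertices of all graphs in this construction as vertices of $G$. Let $Z$ be the set of vertices that have degree at least~4 in $G$ and are a head at some stage, and let $X=V(G)\setminus Z$.

Every head starts with degree~2. A head that is ever kept lies in $Z$, since it reaches degree~3 and then either retires or is the head of $G$. By induction, the ends of a constructible graph have not been heads in its construction. Every identification involves such an end, so no vertex retires twice. For the same reason $X$ contains all connector vertices, the vertex $p'$ of every join, and the vertex $p$ of every join in which $A$ is not a single vertex.

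\begin{lemma}\label{lem:X}
The set $X$ is a union of three removable sets.
\end{lemma}
\begin{proof}
Repeat the construction, but whenever a head $y$ was kept, add a new head instead and call it a further \emph{copy} of $y$. When an operation uses an old vertex $x$ in an edge addition, use any copy of $x$. When it uses an edge $ab$, use the edge that corresponds to it. By induction this produces a constructible graph $G^*$ in which the copies of each vertex form a path, and contracting these paths gives $G$. The vertices of $X$ have only one copy.

No head is kept in the construction of $G^*$, so all retiring degrees and the degree of the last head are~2. By Lemma~\ref{lem:color}, $G^*$ has a good coloring with classes $D_1,D_2,D_3$. By (P3) the sets $D_i\cap X$ are removable in $G^*$. The contracted edges have no vertex in $X$, so these sets are removable in $G$.
\end{proof}

We associate pairs and triples of vertices with the steps of the construction. Each pair is \emph{charged} to one of its vertices.
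\begin{itemize}
\item A triangle gives the triple $\{s,t,u\}$.
\item A join, and an edge addition with a new head, give the pair $\{x,y\}$, charged to $y$.
\item An insertion gives the triple $\{a,b,u\}$ and the pair $\{a,x\}$, charged to $x$. If the head is new, it also gives the pairs $\{a,y\}$ and $\{x,y\}$, charged to $y$.
\end{itemize}
Those of these sets that are contained in $Z$ are called \emph{forbidden}.

\begin{lemma}\label{lem:forbidden}
Every set $D\subseteq Z$ that contains no forbidden set is removable in $G$.
\end{lemma}
\begin{proof}
We show that $D$ is removable in every graph of the construction. In a triangle, every set of at most two vertices is removable. An edge addition that keeps the head is covered by (P1). Whenever an operation adds a vertex $u$ as the head, one of its neighbors $x,y$ lies outside $D$. By (P1) it then suffices to show that $D$ is removable in $H-u$. For an edge addition $H-u=H'$. For a join we use (P1) or (P2), since $p'\notin D$, and $p\notin D$ unless $A$ is a single vertex.

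Consider an insertion. No connector lies in $D$. If $D$ contains at most one of $a,b$, we are done by Lemma~\ref{lem:insert}(a). If it contains both, it contains none of $u,x,y$, and $D\cup\{ab\}$ is removable in $H'$ by (P3). So Lemma~\ref{lem:insert}(c) applies.
\end{proof}

\begin{lemma}\label{lem:sparse}
The forbidden pairs form a 5-colorable graph. Every $v\in Z$ lies in at most $3d_G(v)$ forbidden triples.
\end{lemma}
\begin{proof}
A forbidden pair is charged to a head at the moment when it retires, so each vertex is charged at most twice. Hence every subgraph of the graph of forbidden pairs has average degree at most~4, and the graph can be colored greedily with five colors.

For a graph $J$ of the construction and $v\in Z\cap V(J)$, let $\tau_J(v)$ count the forbidden triples containing $v$ that arise in the construction of $J$. Give an edge at $v$ weight~2 if its other vertex is in $Z$ and weight~3 if it is in $X$. Let $w_J(v)$ be the total weight of the edges of $J$ at $v$. Since $w_G(v)\leq3d_G(v)$, it suffices to prove
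\begin{equation}\label{eq:weight}
\tau_J(v)\leq w_J(v)-3.
\end{equation}
When a vertex first appears in a constructible graph, it has degree at least~2 and lies in at most one triple, so \eqref{eq:weight} holds. Joins and edge additions give no triple and delete no edge, and the vertex obtained by an identification in a join lies in $X$. A head that is kept in an insertion gains one edge and at most one triple. The only other vertices that gain a triple or lose an edge are $a$ and $b$ in an insertion. We treat $v=a$; the argument for $b$ is the same.

Let $\varepsilon=1$ if $b\in Z$, and $\varepsilon=0$ otherwise. The insertion gives at most $\varepsilon$ forbidden triples, and the edge $ab$, which may be deleted, has weight $3-\varepsilon$ at $a$. If the edge $aa'$ is added, it has weight~3, so the right side of \eqref{eq:weight} grows by at least $\varepsilon$. If $a'$ is identified with $a$, the left side grows by at most $\tau_F(a)+\varepsilon$, and the right side grows by at least $w_F(a)-3+\varepsilon\geq\tau_F(a)+\varepsilon$.
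\end{proof}

The remaining step is the hypergraph coloring argument of Erd\H{o}s and Lov\'asz~\cite{EL}. We use the Local Lemma in its usual symmetric form: if each of finitely many events has probability at most $\pi$ and is mutually independent of all but at most $r$ of the others, and $e\pi(r+1)\leq1$, then with positive probability none of them occurs.

\begin{repeattwo}
Every 3-connected graph has spanning trees $T_1,T_2,\ldots$ such that every vertex $v$ is a leaf of some $T_i$ with $i\leq 100\sqrt{d(v)}$, and every vertex of degree~3 is a leaf of $T_1$, $T_2$ or $T_3$.
\end{repeattwo}
\begin{proof}
By Lemma~\ref{lem:X}, three trees $T_1,T_2,T_3$ cover $X$, which includes all vertices of degree~3. For $j\geq1$ let
\[
Z_j=\{v\in Z: 4^{j-1}<d(v)\leq4^j\}.
\]
Color the vertices of $Z_j$ independently and uniformly with $5\cdot2^j$ colors. A forbidden triple inside $Z_j$ is monochromatic with probability $1/(25\cdot4^j)$. By Lemma~\ref{lem:sparse} it meets fewer than $9\cdot4^j$ other such triples. Since $9e<25$, some coloring has no monochromatic forbidden triple.

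Refine this coloring by a proper 5-coloring of the forbidden pairs. This splits $Z_j$ into $25\cdot2^j$ sets, all removable by Lemma~\ref{lem:forbidden}. Take one spanning tree for each of these sets, and list the trees in order of increasing $j$. A vertex $v\in Z_j$ is a leaf of a tree with index at most
\[
3+25(2^{j+1}-2)<100\cdot2^{j-1}<100\sqrt{d(v)}.\qedhere
\]
\end{proof}

\section{Conclusions}\label{sec:concl}

The proofs give algorithms. The sets $C$ in Lemma~\ref{lem:construct} are components of graphs $K-\{a,b\}$, so they can be found by trying all pairs $a,b$. Hence the trees of Theorem~\ref{thm:main} can be computed in polynomial time. With the algorithm of Moser and Tardos~\cite{MT}, the trees of Theorem~\ref{thm:sqrt} can be computed in expected polynomial time.

The exact number of trees remains open for $\Delta\geq4$, and we have not optimized the constant $100$. The first question is whether three trees suffice for $\Delta=4$.

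Higher connectivity should also help. Using $k$-sets in place of triples in Proposition~\ref{prop:levi} suggests that, for fixed $k$, the right number of trees for $k$-connected graphs is $\Theta(\Delta^{1/(k-1)})$. Theorem~\ref{thm:sqrt} confirms this for $k=3$. For larger $k$ our approach would need a substitute for the Construction Lemma.

\end{document}
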